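\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ha}{\mathcal H}
\newcommand{\res}{\mathbin{\llcorner}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Planar minimal graphs via the Gauss map]{A short proof of boundary regularity for\\ planar minimal graphs with analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, De Philippis and Figalli recently showed that the generalized solution of the minimal surface equation on an analytic planar domain, with analytic Dirichlet datum, has a Lipschitz trace with one-sided derivatives. The trace is \(C^1\) where the boundary curvature is nonzero, and piecewise analytic where it differs from the datum. We prove their theorem in full by function theory in the half-plane, with no blow-ups, monotonicity formulas or regularity theory for the obstacle problem. The main tool is a formula for the slope of the trace as a quotient of two integrals, whose integrands can be compared pointwise.
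\end{abstract}

\maketitle

\section{Introduction}

Let \(\Omega\subset\R^2\) be a bounded open set with real-analytic boundary, and let \(g\in C^\omega(\partial\Omega)\). Among graphs with boundary values \(g\) there may be none of least area. Minimizing sequences subconverge instead to a \emph{generalized solution} \(v\), which minimizes
\[
\int_\Omega\sqrt{1+|Dv|^2}+\int_{\partial\Omega}|v-g|
\]
in \(BV(\Omega)\). This function is bounded, and in \(\Omega\) it is an analytic solution of the minimal surface equation, see \cite[Chapter 14]{Giusti}. Its trace \(h\) may differ from \(g\).

Extend \(v\) outside \(\Omega\) by a smooth extension of \(g\), and let \(E\subset\R^3\) be the subgraph of the resulting function. The support \(G\) of \(\Ha^2\res(\partial^*E\cap(\overline\Omega\times\R))\) does not depend on the extension. We write \(\kappa\) for the curvature of \(\partial\Omega\), nonnegative on convex arcs. The set \(\Sigma:=\{\kappa=0\}\) is finite, because \(\partial\Omega\) consists of finitely many closed analytic curves.

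We use two known theorems on generalized solutions. Both are also starting points of \cite{DDF}, and neither involves analyticity.

\begin{thm}[Miranda, see {\cite[Theorem 15.9]{Giusti}}]\label{t:convex}
If \(\kappa\ge0\) near \(p\in\partial\Omega\), then \(v(z)\to g(p)\) as \(z\to p\) in \(\Omega\).
\end{thm}

\begin{thm}[Simon \cite{Simon}, Bourni {\cite[Theorem 4.2]{Bourni}}]\label{t:C1}
\(G\) is a \(C^1\) surface with boundary, and its boundary is the graph of \(g\).
\end{thm}

These results do not imply that \(h\) is continuous. For smooth data it need not be, by examples of Simon and Williams discussed in \cite[Section 1]{DDF}. On \(\{\kappa<0\}\), Simon \cite{Simon} proved that \(h\) is locally Lipschitz, and Lin \cite{Lin} obtained higher regularity where \(h\ne g\). The purpose of this note is to give a simpler proof of the following sharp result.

\begin{thm}[De Lellis--De Philippis--Figalli {\cite[Theorem 1.3]{DDF}}]\label{t:main}
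The trace \(h\) has the following properties.
\begin{enumerate}
\item[(i)] It is Lipschitz and has both one-sided derivatives everywhere. In particular \(\{h\ne g\}\) is open, and the support of \(\Ha^2\res(\partial^*E\cap(\partial\Omega\times\R))\) is the closure of
\[
W:=\{(p,t):p\in\partial\Omega,\ \min\{g(p),h(p)\}<t<\max\{g(p),h(p)\}\}.
\]
\item[(ii)] It is \(C^1\) on \(\partial\Omega\setminus\Sigma\) and real analytic on \(\{h\neq g\}\setminus\Sigma\).
\item[(iii)] At each \(p\in\Sigma\cap\{h\ne g\}\), its restriction to either side of \(p\) continues real analytically past \(p\).
\end{enumerate}
\end{thm}

\begin{remark}[The method]
The proof in \cite{DDF} studies a degenerate obstacle problem. It uses \(C^{1,1}\) and growth estimates, Weiss-type monotonicity formulas, classifications of interior and boundary blow-ups, Simon's Lipschitz theorem, and the regularity theory of Caffarelli and Kinderlehrer--Nirenberg. None of these is used here.

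Let \(x\) be the coordinate tangent to \(\partial\Omega\). Where \(h\ne g\) the graph is tangent to the cylinder \(\partial\Omega\times\R\), so \(x\) can be recovered from the normal. Applying the same rule to the Gauss map in the interior gives a holomorphic function \(\omega\) with \(\Im\omega>0\). The key observation is that
\[
|\omega-x|\le C\,\Im\omega
\]
along the boundary, whether or not the datum is attained. Poisson's formula turns this into the Lipschitz bound and, where \(\kappa\neq0\), into \(C^1\) regularity. The one-sided derivatives on \(\Sigma\) come from the fact that zeros of a meromorphic function are isolated.
\end{remark}

\begin{remark}[Earlier work]
Function theory has been applied to planar obstacle problems since Lewy and Stampacchia \cite{LS}; see also \cite{Sakai}, and \cite{DSV} for Bernoulli free boundaries meeting a fixed one. Reflecting the Gauss map at an obstacle is due to Kinderlehrer \cite{K}. Taking its root at a zero of \(\kappa\) is the idea behind the proof of (iii) in \cite{DDF}, which Section~\ref{s:interior} follows. Our contribution is to obtain (i) and the \(C^1\) statement from this root as well, at points where the Gauss map cannot be reflected. Conformal parameters and the Courant--Lebesgue lemma are standard tools for the boundary continuity of graphs; see \cite{EL} and the references there.
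\end{remark}

Section~\ref{s:gauss} derives the boundary conditions for the Gauss map, and Section~\ref{s:conformal} moves the problem to the half-plane. The Lipschitz bound is proved in Section~\ref{s:slope}. Sections~\ref{s:interior} and~\ref{s:contact} treat points with \(h\ne g\) and \(h=g\) respectively, and Section~\ref{s:proof} collects the results.

\section{The Gauss map and boundary geometry}\label{s:gauss}

Let \(N=(-\nabla v,1)/\sqrt{1+|\nabla v|^2}\), and let \(\nu\) be the outer unit normal of \(\Omega\times\R\). The next lemma, a variant of the observations in \cite[Section 2]{DDF}, is our only use of Theorem~\ref{t:C1}.

\begin{lem}\label{l:normal}
\(N\) extends continuously to \(\overline\Omega\). For \(p\in\partial\Omega\), the vector \(N(p)\) is orthogonal to the graph of \(g\) at \((p,g(p))\). If \(v\) has a limit point at \(p\) larger than \(g(p)\), then \(N(p)=\nu(p)\). If it has a smaller one, then \(N(p)=-\nu(p)\).
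\end{lem}

\begin{proof}
Near a point of \(G\) off the graph of \(g\), the set \(E\) is one of the two sides of \(G\). Its outer normal \(n\) is thus continuous there, and it extends continuously to all of \(G\) by Theorem~\ref{t:C1}.

A point \((p,t)\in G\) with \(p\in\partial\Omega\) and \(t>g(p)\) is interior to \(G\subset\overline\Omega\times\R\), so \(G\) is tangent to the cylinder there. Nearby points outside the cylinder are not in \(E\), hence \(n(p,t)=\nu(p)\). Likewise \(n(p,t)=-\nu(p)\) if \(t<g(p)\).

The limit points of \(v\) at \(p\) form a compact interval \(S\), and \(\{p\}\times S\subset G\). By the above and continuity, \(n\) is constant on \(\{p\}\times S\), so \(N\) has a limit at \(p\). This limit is \(\pm\nu(p)\) or \(n(p,g(p))\), and these vectors are orthogonal to the graph of \(g\).
\end{proof}

If \(N(p)\ne\pm\nu(p)\), the same is true nearby, and so \(h=g\) near \(p\). Up to changing the signs of \(v\) and \(g\), it therefore suffices to study a point with
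\[
N(p)=\nu(p).
\]
We fix such a point until Section~\ref{s:proof}. Choose Euclidean coordinates in which \(p=0\) and locally \(\Omega=\{y>\varphi(x)\}\), with \(\varphi(0)=\varphi'(0)=0\). We regard \(g,h,\kappa\) as functions of \(x\), and set
\[
a:=g'(0),\qquad U:=\{|x|<\delta,\ \varphi(x)<y<\delta\}.
\]
We take \(\delta\) so small that \(N\) is close to \((0,-1,0)\) on \(\overline U\), and \(\kappa\ne0\) for \(0<|x|<\delta\). Then \(v_y>0\) in \(U\), and we represent the trace by the upper semicontinuous function \(h(x):=\lim_{y\downarrow\varphi(x)}v(x,y)\). By Lemma~\ref{l:normal}, \(h\ge g\).

The stereographic projections of \(N\) and \(\nu\) are
\[
w:=\frac{-N_1+iN_3}{1-N_2},\qquad P(x):=\frac{-\varphi'(x)}{1+\sqrt{1+\varphi'(x)^2}}.
\]
The Gauss map \(w\) is continuous and small on \(\overline U\), with \(w(p)=0\) and \(\Im w>0\) in \(U\). Let \(k\ge1\) be the vanishing order of \(P\) at \(0\). Since \(P'\) is \(-\kappa\) times a positive analytic function, \(\kappa\) vanishes to order \(k-1\).

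\begin{lem}
At the boundary point \((x,\varphi(x))\) we have
\begin{align}
w&=P(x)&&\text{if }h(x)>g(x),\label{e:free}\\
w-P(x)&=(a+i+o(1))\Im w&&\text{in all cases, as }x\to0.\label{e:bc}
\end{align}
\end{lem}

\begin{proof}
The first identity says that \(N=\nu\). For the second, \(N\) is parallel to \((-2\Re w,|w|^2-1,2\Im w)\), and both \(N\) and \(\nu\) are orthogonal to \((1,\varphi',g')\). Thus
\[
2\Re w+(1-|w|^2)\varphi'=2g'\Im w,\qquad 2P+(1-P^2)\varphi'=0.
\]
Subtracting gives \((\Re w-P)\bigl(2-\varphi'(\Re w+P)\bigr)=(2g'+\varphi'\Im w)\Im w\).
\end{proof}

We also need two consequences of the maximum principle. As in \cite{Lin,DDF}, we view the surface as a graph over a vertical plane. The barrier in (a) is the usual quadratic one, cf.~\cite{Caf}.

\begin{lem}\label{l:barriers}
\leavevmode
\begin{enumerate}
\item[(a)] If \(|x_0|<\delta\) and \(\kappa(x_0)<0\), then \(h\) has both one-sided limits at \(x_0\).
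\item[(b)] If \(\kappa>0\) on \((-\delta,0)\), then \(\Im w\ge c|x|^k\) at \((x,\varphi(x))\) for small \(x<0\).
\end{enumerate}
\end{lem}

\begin{proof}
Solve \(t=v(x,y)\) as \(y=u(x,t)\) on \(D:=\{|x|<\delta,\ h(x)<t<v(x,\delta)\}\). The function \(\bar u:=u-\varphi\) is positive in \(D\), and it extends continuously by zero to \(\{t\le h(x)\}\). We have \(|\nabla u|\le1\), and the minimal surface equation gives
\[
\mathscr L\bar u=-(1+u_t^2)\varphi'',\qquad
\mathscr L:=(1+u_t^2)\partial_{xx}-2u_xu_t\partial_{xt}+(1+u_x^2)\partial_{tt}.
\]

(a) Otherwise there are levels \(t_0<t_1<h(x_0)\), and triples \(x_1<x_2<x_3\) arbitrarily close to \(x_0\), with \(h(x_2)<t_0\) and \(h(x_1),h(x_3)>t_1\). Let \(O:=D\cap\{x_1<x<x_3,\ t<t_1\}\). For a small \(c>0\) independent of the triple, \(\bar u-c(t-t_0)^2\) is a subsolution of \(\mathscr L\) in \(O\), and it is positive at \((x_2,t_0)\in O\). On \(\partial O\) we have \(\bar u=0\) unless \(t=t_1\), and there \(\bar u\) is as small as we wish because \(\bar u(x_0,t_1)=0\). So the subsolution is nonpositive on \(\partial O\), a contradiction.

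(b) By Theorem~\ref{t:convex}, \(h=g\) on \((-\delta,0)\). For small \(x_0<0\), the disk of radius \(R=|x_0|/4\) touching the graph of \(g\) from above at \((x_0,g(x_0))\) therefore lies in \(D\). In this disk \(\mathscr L\bar u\le-c|x_0|^{k-1}\). By comparison, \(\bar u\ge c'|x_0|^{k-1}(R^2-d^2)\), where \(d\) is the distance to the center. Hence \(u_t\ge c''|x_0|^k\) at the touching point. It remains to note that \(u_t=2\Im w/(1-|w|^2)\).
\end{proof}

\section{Reduction to the half-plane}\label{s:conformal}

The graph of \(v\) over \(U\) is simply connected and carries the bounded nonconstant harmonic function \(x\). By uniformization it has a conformal parametrization \((X,v\circ X)\) on \(\HH=\{\Im\zeta>0\}\), with \(X:\HH\to U\) orientation preserving. We view \(x,v,w\) as functions of \(\zeta\). Then \(x\) and \(v\) are harmonic, and we write
\[
x=\Re F,\qquad v=\Im Z,
\]
with \(F,Z\) holomorphic. By the Weierstrass representation \cite[\S8]{Oss}, \(w\) is holomorphic and \(\partial_\zeta(x,y,v)\) is a multiple of \((1-w^2,-2w,-i(1+w^2))\). In particular
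\begin{equation}\label{e:W}
Z'=\frac{1+w^2}{1-w^2}\,F'.
\end{equation}
The Dirichlet integral of the parametrization is twice the area, hence finite. By the Courant--Lebesgue lemma \cite[Lemma 3.1]{Courant}, each boundary point of \(\HH\) is surrounded by arbitrarily small semicircles whose images on the graph are arbitrarily short.

\begin{lem}
\(X\) extends to a homeomorphism of \(\overline\HH\cup\{\infty\}\) onto \(\overline U\).
\end{lem}

\begin{proof}
We repeat the proof of Carath\'eodory's theorem. The image under \(X\) of a semicircle as above cuts off a piece of small diameter from the Jordan domain \(U\). This piece is the image of the small half-disk, since the image of the other side contains a fixed open set. So \(X\) extends continuously, and maps boundary onto boundary.

If two boundary points had the same image \(q\), an arc joining them in \(\HH\) would be mapped to a Jordan curve meeting \(\partial U\) only at \(q\). One side of the arc is mapped inside this curve, so \(X\equiv q\) on a real interval. Then \(w\) is constant on that interval, hence everywhere. This is impossible, as \(w(p)=0\) and \(\Im w>0\) in \(U\).
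\end{proof}

We normalize \(X(0)=p\). For real \(s\) near \(0\) we then have \(X(s)=(x(s),\varphi(x(s)))\), with \(x(s)\) strictly increasing.

\begin{lem}\label{l:nojump}
If \(h\) has both one-sided limits at \(x_0\in(-\delta,\delta)\), then \(v\) has a limit at \((x_0,\varphi(x_0))\), and so \(h\) is continuous at \(x_0\). In particular \(h\) is continuous on \(\{\kappa<0\}\).
\end{lem}

\begin{proof}
Since \(v\) increases in \(y\), its limit points at \((x,\varphi(x))\) lie between the infimum and the supremum of \(h\) on any neighborhood of \(x\). So the boundary values of the bounded harmonic function \(v\) have one-sided limits \(\ell_\pm\) at the point \(s_0\) corresponding to \(x_0\), which we may assume finite. Poisson's formula gives
\[
v(\zeta)=\ell_++\frac{\ell_--\ell_+}{\pi}\arg(\zeta-s_0)+o(1)\qquad\text{as }\zeta\to s_0.
\]
The oscillation of \(v\) on the Courant--Lebesgue semicircles tends to zero, so \(\ell_+=\ell_-\). The last claim follows from Lemma~\ref{l:barriers}(a).
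\end{proof}

\section{The slope of the trace}\label{s:slope}

The reflection \(x\mapsto-x\) lets us study one side of \(p\) at a time, and on a side where \(\kappa>0\) we have \(h=g\). We therefore assume
\begin{equation}\label{e:concave}
\kappa<0\quad\text{on }(0,\delta).
\end{equation}
Then \(P=\rho^k\), where \(\rho\) is real analytic, \(\rho(0)=0\) and \(\rho'(0)>0\). Extend \(\rho\) holomorphically and define
\[
\xi:=w^{1/k}\quad\text{with }0\le\arg\xi\le\pi/k,\qquad \omega:=\rho^{-1}(\xi).
\]
For small \(\delta\), the function \(\omega\) is holomorphic in \(\HH\), and bounded and continuous on \(\overline\HH\). Since \(\rho\) is real on the real axis, \(\Im\omega\) is comparable to \(\Im\xi\), and in particular it is positive in \(\HH\).

\begin{lem}\label{l:key}
On the real axis near \(0\) we have \(|\omega-x|\le C\Im\omega\). If \(k=1\), then more precisely \(\omega-x=(a+i+o(1))\Im\omega\) as \(s\to0\).
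\end{lem}

\begin{proof}
If \(k=1\), then \(\omega-x=(1/P'(0)+o(1))(w-P(x))\), and the claim follows from \eqref{e:bc}. Let \(k\ge2\). We must show \(|\xi-\rho(x)|\le C\Im\xi\), and \eqref{e:bc} gives
\begin{equation}\label{e:roots}
\prod_{j=0}^{k-1}\bigl|\xi-e^{2\pi ij/k}\rho(x)\bigr|=|w-P(x)|\le C\Im(\xi^k)\le Ck|\xi|^{k-1}\Im\xi .
\end{equation}
In particular \(|\rho(x)|\le C|\xi|\). If \(x\ge0\), each factor with \(j\ne0\) is at least \(|\xi|\sin(\pi/k)\), and we are done.

If \(x<0\), then \(P(x)\le C\Im w\). Indeed \(P(x)<0\) when \(k\) is odd, and Lemma~\ref{l:barriers}(b) applies when \(k\) is even. By \eqref{e:roots} we get \(\Re w\le C\Im w\), so \(\arg\xi\) lies in \([c,\pi/k]\) for some \(c>0\). Hence \(|\xi|+|\rho(x)|\le C\Im\xi\).
\end{proof}

Consider the bounded harmonic function \(V:=\Re\bigl(F-(1+ia)\omega\bigr)=x-\Re\omega+a\Im\omega\). By Lemma~\ref{l:key}, on the real axis near \(0\),
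\begin{equation}\label{e:V}
|V|\le C\Im\omega,\qquad\text{and}\qquad |V|\le o(1)\Im\omega\quad\text{if }k=1.
\end{equation}
Set
\[
I(\zeta):=\frac1\pi\int_\R\frac{\Im\omega(r)}{(r-\zeta)^2}\,dr,\qquad
J(\zeta):=\frac1\pi\int_\R\frac{V(r)}{(r-\zeta)^2}\,dr .
\]
Differentiating Poisson's formula gives \(\omega'=I\) and \(i(F-(1+ia)\omega)'=J\) in \(\HH\), so that
\begin{equation}\label{e:F'}
F'=(1+ia)I-iJ.
\end{equation}

Let \(\Lambda\) be the set of small \(s>0\) for which \(h>g\) at \(x(s)\). When \(k=1\) we allow \(s\le0\) as well. This set is open by Lemma~\ref{l:nojump}. On \(\Lambda\) we have \(\omega=x\) by \eqref{e:free}, and thus \(\Im\omega=V=0\). So \(I\) and \(J\) are holomorphic across \(\Lambda\) and real on it, with \(I>0\). By \eqref{e:F'} and \eqref{e:W}, \(F\) and \(Z\) extend across \(\Lambda\) too. Dividing \(\Im Z'\) by \(\Re F'=I\), we obtain the \emph{slope formula}
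\begin{equation}\label{e:slope}
h'(x)=\frac{1+P(x)^2}{1-P(x)^2}\left(a-\frac{J(s)}{I(s)}\right),\qquad x=x(s),\quad s\in\Lambda .
\end{equation}

\begin{prop}\label{p:lip}
With or without \eqref{e:concave}, \(h\) is Lipschitz near \(0\), and \(v\) is continuous up to the boundary near \(p\).
\end{prop}

\begin{proof}
Assume \eqref{e:concave}, and let the first bound in \eqref{e:V} hold on \([-r_0,r_0]\). For \(s\in\Lambda\) with \(|s|<r_0/2\), the kernel \((r-s)^{-2}\) is positive, and so
\[
|J(s)|\le CI(s)+C,\qquad I(s)\ge\frac1\pi\int_\R\frac{\Im\omega(r)}{(|r|+r_0)^2}\,dr>0 .
\]
By \eqref{e:slope}, on some interval \((0,\delta')\) the continuous function \(h-g\) has bounded derivative wherever it is nonzero. It is therefore Lipschitz on \((0,\delta')\). If \eqref{e:concave} fails, it vanishes there. The same holds on the left by symmetry, and Lemma~\ref{l:nojump} gives continuity at \(0\) and the claim on \(v\).
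\end{proof}

Subtracting a constant from \(v\) and \(g\), we assume from now on that \(h(0)=0\).

\begin{lem}\label{l:F}
\(F\) is continuous on \(\overline\HH\) near \(0\). After adding an imaginary constant to it,
\[
F=x+iv+o(|x+iv|)\qquad\text{as }\zeta\to0\text{ in }\overline\HH .
\]
\end{lem}

\begin{proof}
Regard \(\Im F-v=\Im(F-Z)\) as a function of \((x,t)\in D\), with \(D\) as in the proof of Lemma~\ref{l:barriers}. Since \(|dF|\) is at most the length element of the surface and \(|\nabla u|\le1\), \eqref{e:W} shows that the gradient of this function is \(O(|w|^2)\). It thus tends to zero at the origin. Near the origin \(D\) is the region above a Lipschitz graph, so both claims follow by integration.
\end{proof}

\section{Points of detachment}\label{s:interior}

The following argument is that of \cite[Section 7]{DDF}, slightly rearranged.

\begin{prop}\label{p:analytic}
If \(h(0)>g(0)\), then the restrictions of \(h\) to \(x\ge0\) and to \(x\le0\) continue analytically past \(0\). If \(k=1\), the two continuations agree.
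\end{prop}

\begin{proof}
We have \(h>g\) near \(0\), so \(\kappa<0\) on both sides of \(0\) by Theorem~\ref{t:convex}. Thus \eqref{e:concave} holds and \(k\) is odd. By \eqref{e:free}, \(w\) is real on the real axis near \(0\). It extends by reflection, and \(w'(0)>0\) by Hopf's lemma. We use \(w\) as a coordinate on a small upper half-disk. On the diameter \(x=\rho^{-1}(\sqrt[k]{w})\), with the real root.

Write \(\rho^{-1}(z)=\sum_{j=0}^{k-1}z^jA_j(z^k)\), where the \(A_j\) are convergent real power series. Let \(b_0=1\). For \(0<j<k\) we have \(\sin(\pi j/k)\ne0\), so there is \(b_j\in\mathbb C\) with \(\Re b_j=1\) and \(\Re(b_je^{i\pi j/k})=(-1)^j\). The real part of
\[
F-\sum_{j=0}^{k-1}b_j\,\xi^jA_j(w)
\]
vanishes on the diameter, so this function extends holomorphically across \(w=0\). Hence \(F\) is a holomorphic function of \(\xi\) in a full neighborhood of \(0\), and by \eqref{e:W} so is \(Z\). In this variable,
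\[
h(x)=\Im Z(\rho(x))\quad\text{for }x\ge0,\qquad
h(x)=\Im Z\bigl(-e^{i\pi/k}\rho(x)\bigr)\quad\text{for }x\le0 .
\]
Both expressions are analytic in \(x\), and they coincide when \(k=1\).
\end{proof}

\section{Points of contact}\label{s:contact}

In this section we assume \eqref{e:concave} and \(h(0)=g(0)=0\). The set \(\{h>g\}\) is allowed to have infinitely many components near \(0\). We begin with the case \(\kappa(0)\ne0\).

\begin{prop}\label{p:C1}
If \(k=1\), then \(h'(x)\to g'(0)\) as \(x\to0\) within \(\{h>g\}\).
\end{prop}

\begin{proof}
By \eqref{e:slope} we must show that \(J/I\to0\) as \(s\to0\) in \(\Lambda\). Fatou's lemma gives \(\liminf I(s)\ge I(0)\in(0,\infty]\). Given \(\varepsilon>0\), use \eqref{e:V} to choose \(r_0\) with \(|V|\le\varepsilon\Im\omega\) on \([-r_0,r_0]\). Then
\begin{equation}\label{e:tail}
\limsup_{\Lambda\ni s\to0}\frac{|J(s)|}{I(s)}\le\varepsilon+\frac1{\pi I(0)}\left|\int_{|r|>r_0}\frac{V(r)}{r^2}\,dr\right| .
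\end{equation}
If \(I(0)=\infty\) the last term is zero, and we are done.

If \(I(0)<\infty\), then \(J(0)\) converges absolutely. By \eqref{e:F'} and dominated convergence, \(F'\) tends to \(\mu:=(1+ia)I(0)-iJ(0)\) along each ray \(\arg\zeta=\theta\in(0,\pi)\). So \(F=\mu\zeta+o(|\zeta|)\) on that ray. Since \(v\ge g(x)=ax+O(x^2)\), Lemma~\ref{l:F} gives \(\Im((1-ia)F)\ge-o(|F|)\). Hence
\[
\Im\bigl((1-ia)\mu e^{i\theta}\bigr)\ge0\qquad\text{for all }\theta\in(0,\pi).
\]
This forces \((1-ia)\mu\) to be real, that is, \(J(0)=0\). We may thus replace the domain of integration in \eqref{e:tail} by \(|r|<r_0\), and the last term is at most \(\varepsilon\).
\end{proof}

For \(k\ge2\) we count zeros. The next lemma rests on the classical factorization used in Riemann--Hilbert problems, see \cite{Mus}.

\begin{lem}\label{l:zeros}
Let \(f\not\equiv0\) be holomorphic in an upper half-disk centered at \(0\) and continuous on its closure. On the diameter minus \(\{0\}\), let \(\vartheta\) be a bounded continuous real function such that \(fe^{-i\vartheta}\) is real and \(\vartheta\) is constant near each zero of \(f\). Then the real zeros of \(f\) do not accumulate at \(0\).
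\end{lem}

\begin{proof}
Extend \(\vartheta\) by zero to \(\R\), and let \(A\) be holomorphic in \(\HH\) with imaginary part the Poisson integral of \(\vartheta\). The function \(\Psi:=fe^{-A}\) extends to a punctured disk, with \(\Psi(\bar\zeta)=\overline{\Psi(\zeta)}\). Indeed, near a real point \(s\ne0\), Schwarz reflection applies to \(\log f-A\) if \(f(s)\ne0\), and to \(A\) if \(f(s)=0\), since in each case the imaginary part is constant on the axis. In the second case \(\Psi(s)=0\).

As \(\Im A\) is bounded, \(|A'|\le C/\Im\zeta\). Integrating, we find \(|\Psi|\le C|\Im\zeta|^{-M}\) near \(0\) for some \(M>0\). Averaging the subharmonic function \(|\Psi|^{1/(2M)}\) over the disk of center \(\zeta\) and radius \(|\zeta|/2\) improves this to \(|\Psi(\zeta)|\le C|\zeta|^{-M}\). So \(\Psi\) is meromorphic at \(0\), and its zeros cannot accumulate there.
\end{proof}

\begin{prop}\label{p:onesided}
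If \(k\ge2\), then \(h\) has a right derivative at \(0\).
\end{prop}

\begin{proof}
For small real \(s\ne0\) we have \(w(s)\ne0\) by \eqref{e:bc}. With \(x=x(s)\), define the continuous functions
\[
\tau(s):=a+\frac{h(x)-g(x)}{x}=\frac{h(x)}x+o(1),\qquad \theta(s):=\arg\xi(s)\in[0,\pi/k].
\]
Proposition~\ref{p:lip} gives \(|\tau-a|\le L\) for some \(L\), and \(\tau\ge a\) for \(s>0\). Suppose that \(\tau\) has no limit as \(s\downarrow0\), and fix \(\sigma_0<\sigma_1\) strictly between its lower and upper limits. We shall contradict Lemma~\ref{l:zeros} for
\[
f:=F-(1+i\sigma)\omega,
\]
with a suitable \(\sigma\in(\sigma_0,\sigma_1)\).

\smallskip\noindent\emph{Step 1: the zeros of \(f\).}
If \(s>0\) and \(\tau\ge\sigma_0\), then \(h>g\) and \(\omega=x=\Re F\). At such points \(f/(i\omega)\) is real, and by Lemma~\ref{l:F} it equals \(\tau-\sigma+o(1)\). Arbitrarily close to \(0\) there are intervals on which \(\tau\ge\sigma_0\), with values \(\sigma_0\) and \(\sigma_1\) at the endpoints. On these intervals \(f/(i\omega)\) changes sign. So \(f\not\equiv0\), and its real zeros accumulate at \(0\).

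\smallskip\noindent\emph{Step 2: the boundary values of \(F/\omega\).}
The real part of \eqref{e:bc} reads \(P(x)=|w|(\cos k\theta-a\sin k\theta+o(1))\). Moreover \(x/\omega=(1+o(1))\rho(x)/\xi\), and \(F=(1+i\tau+o(1))x\) by Lemma~\ref{l:F}. Hence, as \(s\to0^\pm\),
\begin{equation}\label{e:T}
\frac F\omega=T_\pm(\tau,\theta)+o(1),\qquad
T_\pm(\tau,\theta):=\pm(1+i\tau)e^{-i\theta}\,|\cos k\theta-a\sin k\theta|^{1/k}.
\end{equation}
If \(\tau\neq a\), then \(w=P(x)\). For \(s>0\) this means \(\theta=0\). For \(s<0\) it can happen only for odd \(k\), by Theorem~\ref{t:convex}, and then \(\theta=\pi/k\). So, apart from the points \(s>0\) with \(\tau>\sigma_0\), the pair \((\tau,\theta)\) lies for \(\pm s>0\) in the L-shaped arc \(K_\pm\), where
\[
K_+:=\bigl(\{a\}\times[0,\tfrac\pi k]\bigr)\cup\bigl([a,\sigma_0]\times\{0\}\bigr),\qquad
K_-:=\bigl(\{a\}\times[0,\tfrac\pi k]\bigr)\cup\bigl([a-L,a]\times\{\tfrac\pi k\}\bigr).
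\]

\smallskip\noindent\emph{Step 3: the choice of \(\sigma\).}
The sets \(T_\pm(K_\pm)\) contain only finitely many points \(1+i\sigma\) with \(\sigma>\sigma_0\), as we check on each leg. On the leg \(\tau=a\), the equation \(\Re T_\pm=1\) implies
\[
(\cos\theta+a\sin\theta)^{2k}(\cos k\theta-a\sin k\theta)^2=1.
\]
The left-hand side is a trigonometric polynomial that vanishes somewhere, so there are finitely many solutions in \([0,\pi/k]\). On the leg \(\theta=0\) we have \(T_+=1+i\tau\) with \(\tau\le\sigma_0\). On the leg \(\theta=\pi/k\), the function \(\Re T_-=-\cos\frac\pi k-\tau\sin\frac\pi k\) is injective because \(k\ge2\). We can thus fix \(\sigma\in(\sigma_0,\sigma_1)\) with \(1+i\sigma\notin T_+(K_+)\cup T_-(K_-)\).

\smallskip\noindent\emph{Step 4: the argument of \(f\).}
The nonvanishing function \(T_\pm-(1+i\sigma)\) has a continuous argument \(\alpha_\pm\) on the compact arc \(K_\pm\). We choose \(\alpha_+=-\pi/2\) on the leg \(\theta=0\). By \eqref{e:T}, at small \(s\) with \(\pm s>0\) and \((\tau,\theta)\in K_\pm\), the quotient \(f/\omega\) is nonzero and has a bounded continuous argument
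\[
\alpha(s)=\alpha_\pm(\tau,\theta)+o(1).
\]
Where \(s>0\) and \(\tau\ge\sigma_0\), this quotient is purely imaginary by Step~1. In particular \(\alpha\) equals \(-\pi/2\), with no error term, wherever \(\tau=\sigma_0\). We extend \(\alpha\) continuously by \(-\pi/2\) to the open set \(\{s>0:\tau>\sigma_0\}\). This set contains all small real zeros \(s\neq0\) of \(f\), and \(\omega>0\) on it. Therefore \(\vartheta:=\alpha+\arg\omega\), with \(\arg\omega\in[0,\pi]\), satisfies the hypotheses of Lemma~\ref{l:zeros}. This contradicts Step~1.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
At each \(p\in\partial\Omega\), either \(h=g\) near \(p\) or the setting of Section~\ref{s:gauss} applies. By Proposition~\ref{p:lip} and compactness, \(h\) is Lipschitz. The two traces of \(\mathbf 1_E\) on \(\partial\Omega\times\R\) are \(\mathbf 1_{\{t<h\}}\) and \(\mathbf 1_{\{t<g\}}\), so the perimeter measure of \(E\) restricted to this cylinder is \(\Ha^2\res W\). As \(W\) is relatively open, its support is \(\overline W\).

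Proposition~\ref{p:analytic} gives (iii), the analyticity in (ii), and the one-sided derivatives on \(\{h\ne g\}\).

Let \(p\in\{h=g\}\setminus\Sigma\). Either \(h=g\) near \(p\), or \(\kappa(p)<0\) and Proposition~\ref{p:C1} shows that \((h-g)'\to0\) at \(p\) along \(\{h\ne g\}\). The Lipschitz function \(h-g\) has zero derivative almost everywhere on \(\{h=g\}\), so integrating gives \((h-g)'(p)=0\). Thus on \(\partial\Omega\setminus\Sigma\) the derivative \((h-g)'\) exists everywhere, vanishes on \(\{h=g\}\), and is continuous. This proves (ii).

Finally, let \(p\in\{h=g\}\cap\Sigma\) and consider one side of \(p\). Either \(h=g\) on that side near \(p\), or \(\kappa<0\) there and Proposition~\ref{p:onesided} applies, after a reflection if necessary. In both cases the one-sided derivative exists, which completes the proof of (i).
\end{proof}

\end{document}
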